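\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Hin}{\mathcal H_{\rm in}}
\newcommand{\head}[1]{\par\bigskip\centerline{\bf\large #1}\nobreak\medskip}
\begin{document}

\begin{center}
{\Large\bf Strange Mesons in Kaluza-Klein Picture\\[1mm]
with Arbitrary Finite-Range Forces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kaluza-Klein mass formula for strange mesons neglects the interaction
between the constituents. We include an arbitrary force of finite range and
prove that, for a large compactification radius $R$, the storeys of a two-meson
tower appear in the amplitude only as cusps of height $R^{-5/2}$. The expansion
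is uniform in the force and holds, with logarithmic losses, at resolutions down
to $\exp(-R^{1/4})$. We also prove two inequalities with explicit constants.
One limits the height of a resonance and the other its dependence on $R$. With
the measured $K^*(892)$ pole, the first excludes the scale $1/R=41.481$~MeV for
every force of range up to 2~fm, on a flat torus of any dimension.
\end{abstract}

\section*{}

In Ref.~\cite{A1} Arkhipov assigned the resonances of the $2K$, $K\pi$, $K\rho$
and $K\eta$ systems to the storeys of the Kaluza-Klein (KK) towers
\begin{equation}\label{tower}
M_n=\sqrt{m_1^2+\frac{n^2}{R^2}}+\sqrt{m_2^2+\frac{n^2}{R^2}},
\qquad \frac1R=41.481\ \mbox{MeV},
\end{equation}
and treated $K2\pi$ similarly. The scheme was later extended to more than 140
hadrons \cite{A2}. Two hypotheses accompany it there: broad peaks are envelopes
of narrow ones, and non-zero KK modes are never emitted. The masses
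(\ref{tower}) are the thresholds of free pairs. In this note we determine what
an interaction can produce at those thresholds. The outcome goes against the
assignments of \cite{A1}.

Scattering with a compact dimension has been studied in several ways. Khuri
\cite{Kh} examined dispersion relations for potentials on
$\mathbb R^3\times S^1$, and Maharana \cite{Ma} obtained dispersion relations
and a Froissart-type bound in field theory. The unitarity bounds of \cite{CDH}
concern tree amplitudes. Christiansen \cite{Ch} located the resonances near
high thresholds when the potential and the circle are fixed and the energy
tends to infinity. In a finite box there are L\"uscher's quantization condition
\cite{Lu} and the exponentially small volume dependence of smeared spectral
densities \cite{BBH}. The estimates below hold at finite energy and through the
thresholds. They involve no expansion in the coupling and no truncation of
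partial waves, and their constants do not depend on the force. We know of no
earlier estimates of this kind for KK amplitudes.

Consider two mesons with zero total momentum, including the KK momentum. Their
relative coordinate is $z=(\mathbf x,y)\in X_R=\mathbb R^3\times
(\mathbb R/2\pi R\mathbb Z)$, and $r=|\mathbf x|$. Write their invariant mass as
\begin{equation}\label{kin}
M=\sqrt{m_1^2+k^2}+\sqrt{m_2^2+k^2}.
\end{equation}
Beyond the range of the force the wave function obeys $(\Delta+k^2)\Psi=0$.
The $n$-th KK channel opens at $k=n/R$, which is (\ref{tower}).

Let $B$ be the ball $|z|\le a$, with $a<\pi R$. A \emph{force of range $a$} is
any self-adjoint operator $Q$ on $\Hin\oplus L^2(X_R\setminus B)$ that equals
$-\Delta$ on the Sobolev space $H^2_0(X_R\setminus B)$. The wave equation is
$Q\Psi=k^2\Psi$. This is the black box of \cite{SZ} without its compactness
hypothesis. The Hilbert space $\Hin$ is arbitrary, so hard cores, non-local
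forces, quark states and inelastic channels are all allowed. Operators $Q_R$
and $Q_{R'}$, with $R\le R'\le\infty$, describe \emph{the same force} if they
have the same $\Hin$, and the same domain and action on vectors whose exterior
part is supported in a strip $|y|\le y_0<\pi R$.

Throughout, $k=p+i\gamma$ with $\gamma>0$, and $\eta=\Im k^2=2p\gamma$. We take
$p>0$, except that any real $p$ is allowed when $Q\ge0$. Put $G=(Q-k^2)^{-1}$,
and let $G_0$ be the free resolvent. The bracket $(\cdot,\cdot)$ is the
integral of a product, and $\langle\cdot,\cdot\rangle$ is the Hermitian
product. The Riccati--Bessel functions $j_m,h_m$ are fixed by $j_0=\sin x$,
$j_{-1}=\cos x$, $h_0=e^{ix}$, $h_{-1}=ie^{ix}$. At $x=kr$ both families satisfy
\begin{equation}\label{rec}
\psi_{m-1}+\psi_{m+1}=\frac{2m+1}{kr}\,\psi_m,\qquad
\partial_r\psi_m+\frac mr\,\psi_m=k\psi_{m-1}.
\end{equation}

Ordinary mesons are zero modes, so the incident wave is
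$\Psi_0=j_\ell(kr)Y/r$, with $Y$ a real normalized spherical harmonic of degree
$\ell$. Take any $w\in H^2(X_R)$ equal to $\Psi_0$ on $B$. Then
$f=(-\Delta-k^2)w$ vanishes on $B$, and the scattering solution is
\[
\Psi=(\Psi_0-w)+Gf .
\]
Outside $B$ the scattered wave $v=\Psi-\Psi_0$ is a square-integrable solution
of the free equation. For $r>a$ its $y$-independent component along $Y$ is
$t\,h_\ell(kr)Y/r$. This defines the observable partial wave $t=t_R(k)$ and
$S=1+2it$. We also write $\tilde t=e^{2ika}t$.

We shall use the identity
\begin{equation}\label{amp}
2\pi Rk\,t=(f,v)=(f,(G-G_0)f).
\end{equation}
Two choices of $w$ differ by an element of $H_0^2(X_R\setminus B)$, which
changes neither $\Psi$ nor $(f,v)$. It therefore suffices to check one choice.
Let $L=-\partial_r^2+\ell(\ell+1)/r^2$ be the free radial operator, and put
\begin{equation}\label{FW}
N_\ell=\int_a^\infty|h_\ell(kr)|^2dr,\qquad
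F=\frac{k}{N_\ell}\,\overline{h_\ell(kr)}\,1_{r>a},\qquad W=(L-k^2)^{-1}F .
\end{equation}
The kernel of $(L-k^2)^{-1}$ is $j_\ell(kr_<)h_\ell(kr_>)/k$, and
$\int Fh_\ell\,dr=k$. Hence $W=j_\ell(kr)$ for $r\le a$, and the choice $w=WY/r$
gives (\ref{amp}).

\head{The height of a resonance}

Unitarity allows $|t|=1$ on the real axis. The following bound is smaller by
roughly the fraction of the circle that the force occupies.

\begin{theorem}\label{height}
For every force of range $a$, every $\ell$, and all $p,\gamma>0$ with
$a+2/\sqrt{p\gamma}\le\pi R$,
\begin{equation}\label{b1}
|\tilde t_R(k)|\le\frac{|k|+\gamma}{p}\cdot
\frac{a+0.931/\sqrt{p\gamma}}{\pi R}.
\end{equation}
The same bound holds on a flat torus of any dimension whose smallest non-zero
KK momentum is $1/R$.
\end{theorem}

Cutting off the incident wave to remove the dependence on the coupling is an
idea of Enss and Simon \cite{ES}. Bounds at complex frequency are used in a
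similar spirit in optics \cite{SFJM}.

\begin{proof}
The operators $1+2i\eta G$ and $1+2i\eta G_0$ are unitary, so (\ref{amp}) gives
\begin{equation}\label{var}
|t|\le\frac{\|f\|^2}{2\pi R|k|\eta}.
\end{equation}
Choose $w=\chi(y)W(r)Y/r$, with $\chi$ real and equal to 1 for $|y|\le a$. Put
$F_1=(L-\bar k^2)W=F+2i\eta W$. Then $\|F_1\|^2=\|F\|^2=|k|^2/N_\ell$ and
\[
f=(\chi F-\chi''W)\frac Yr=
\Big[\Big(\chi+\frac{\chi''}{2i\eta}\Big)F-\frac{\chi''}{2i\eta}F_1\Big]\frac Yr .
\]
Consequently
\begin{equation}\label{fn}
\|f\|^2\le\big(\|F\|^2+|\langle F,F_1\rangle|\big)
\int\Big(\chi^2+\frac{\chi''^2}{2\eta^2}\Big)dy .
\end{equation}

For $r>a$ we have $(L-k^2)F_1=(L-\bar k^2)F=0$. Thus $F_1=c\,h_\ell$ there, and
comparison of norms gives $|c|\le|k|/N_\ell$. With
$I_\ell=\int_a^\infty h_\ell^2\,dr$, the first factor in (\ref{fn}) is at most
$|k|^2(N_\ell+|I_\ell|)/N_\ell^2$. By (\ref{rec}),
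\[
\partial_r\frac{h_m^2}{r}=\frac{k^2(h_{m-1}^2-h_{m+1}^2)}{2m+1},\qquad
\partial_r\frac{|h_m|^2}{r}=\frac{|k|^2(|h_{m-1}|^2-|h_{m+1}|^2)}{2m+1}.
\]
Integration gives $N_{m+1}-N_{m-1}=|I_{m+1}-I_{m-1}|$. The initial values are
$N_{-1}=N_0=e^{-2\gamma a}/2\gamma$ and $|I_{-1}|=|I_0|=N_0\gamma/|k|$. Hence
$N_\ell=N_0(1+s)$ for some $s\ge0$, and $|I_\ell|\le N_0(\gamma/|k|+s)$. The
first factor in (\ref{fn}) is therefore at most
\[
\frac{|k|^2}{N_0}\,\frac{1+\gamma/|k|+2s}{(1+s)^2}
\le2\gamma|k|(|k|+\gamma)e^{2\gamma a}.
\]

Let $d=2/\sqrt{p\gamma}$ and $\xi=(|y|-a)/d$. Take $\chi=1-3\xi^2+2\xi^3$ for
$0\le\xi\le1$ and $\chi=0$ for $\xi\ge1$. The integral in (\ref{fn}) equals
\[
2\Big(a+\frac{13d}{35}+\frac{6}{\eta^2d^3}\Big)
=2\Big(a+\frac{521}{560\sqrt{p\gamma}}\Big).
\]
Substitution in (\ref{var}) proves (\ref{b1}).

On a torus with coordinate $\mathbf y$, let $\mathbf q$ be a KK momentum of
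length $1/R$, and put $y=R\,\mathbf q\cdot\mathbf y$ modulo $2\pi R$. The force
acts inside the set $r^2+y^2\le a^2$. Outside this set keep the functions of
$(\mathbf x,y)$ alone, and add their orthogonal complement to $\Hin$. This
defines a force of range $a$ on $X_R$ with the same $t$.
\end{proof}

\head{The dependence on the fundamental scale}

In this part we assume $Q\ge0$, that is, no spectrum below the two-meson
threshold. We first extend van Kampen's causality inequality \cite{vK} to the
present setting. The descent in $\ell$ follows Chu's ladder \cite{Chu}.

\begin{lemma}\label{caus}
If $Q\ge0$, then $t$ is analytic for $\gamma>0$ and $|e^{2ika}S(k)|\le1$.
\end{lemma}

\begin{proof}
Analyticity follows from (\ref{amp}), with $w$ a fixed cutoff times $\Psi_0$.
Put $\psi_m=j_m+t\,h_m$, with the same $t$ for all $m$, and fix $r_0>a$. In
$\Psi$, replace the radial function $\psi_\ell$ on $r\ge r_0$ by a smooth $g$
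that agrees with it near $r_0$ and vanishes for large $r$. The result $\Phi$
lies in the domain of $Q$. Let $2\pi R\,\mathcal N$ be the squared norm of its
unchanged part. Integration by parts and (\ref{rec}) give
\[
0\le\frac{\langle\Phi,Q\Phi\rangle}{2\pi R}
=k^2\mathcal N+k\,(\psi_{\ell-1}\bar\psi_\ell)(r_0)
+\int_{r_0}^\infty\Big|g'+\frac{\ell g}{r}\Big|^2dr .
\]
The integral can be made arbitrarily small, by taking $g$ close to a slowly cut
off multiple of $r^{-\ell}$. So the sum $q$ of the first two terms is real and
non-negative.

Let $J_m=\Re(i\psi_{m-1}\bar\psi_m)$ at $r_0$. Then
$J_\ell=\gamma(q/|k|^2+\mathcal N)\ge0$, and (\ref{rec}) gives
\[
J_m=J_{m+1}+\frac{(2m+1)\gamma}{|k|^2r_0}\,|\psi_m|^2 .
\]
Therefore $4J_0=e^{2\gamma r_0}-|S|^2e^{-2\gamma r_0}\ge0$. Now let
$r_0\downarrow a$.
\end{proof}

Thus $\tilde t$ is bounded and analytic, and it is the Poisson integral of its
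boundary values:
\begin{equation}\label{poi}
\tilde t(p+i\gamma)=\frac\gamma\pi\int_{-\infty}^\infty
\frac{e^{2iqa}\,t(q)\,dq}{(q-p)^2+\gamma^2}.
\end{equation}
So $\tilde t(p+i\gamma)$ is the physical amplitude seen at resolution $\gamma$.
In particular, (\ref{b1}) constrains an envelope of narrow peaks exactly as it
constrains a single broad peak.

According to (\ref{tower}), a resonance moves as $k=n/R$ when $R$ changes. The
next theorem shows that the smeared line shape hardly moves at all.

\begin{theorem}\label{scale}
Let $R\le R'<\infty$, and let $Q_R,Q_{R'}\ge0$ describe the same force. Then for
all $\ell$, all real $p$ and all $\gamma>0$,
\begin{equation}\label{b2}
\Big|\tilde t_{R'}(k)-\frac R{R'}\,\tilde t_R(k)\Big|\le E,\qquad
E=e^{-2\gamma(\pi R-a)} .
\end{equation}
\end{theorem}

\begin{proof}
Call the difference $D(k)$. By Lemma~\ref{caus} it is bounded and analytic. On
the real axis both $t_{R'}$ and $(R/R')t_R$ lie in the disc $|t-i/2|\le1/2$, so
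$|D|\le1$ almost everywhere there.

Fix $a'\in(a,\pi R)$. For both radii take $w=\varphi\Psi_0$, where $\varphi$ is
smooth, equals 1 near $B$ and is supported in $|z|<a'$. Outside $B$ the
function $\cos(s\sqrt Q)f$ solves the free wave equation, so it vanishes for
$|y|>a'+s$. By uniqueness it is the same for both radii while $s<\pi R-a'$.
This also holds with $\bar f$ in place of $f$. Since $\cos2\theta=2\cos^2\theta-1$,
the number $(f,\cos(s\sqrt Q)f)$ is the same for both radii while
$s<2(\pi R-a')$.

At $k=i\gamma$ we have
$G=\gamma^{-1}\int_0^\infty e^{-\gamma s}\cos(s\sqrt Q)\,ds$. Hence (\ref{amp})
gives
\[
2\pi\gamma\,|R't_{R'}-Rt_R|\le2\gamma^{-2}e^{-2\gamma(\pi R-a')}\|f\|^2 .
\]
For large $\gamma$, $\|f\|\le C\gamma^2e^{\gamma a'}$. As $a'$ is arbitrary,
\[
\limsup_{\gamma\to\infty}\gamma^{-1}\log|D(i\gamma)|\le-2(\pi R-a).
\]
For $0<s<2(\pi R-a)$, the function $e^{-iks}D(k)$ is thus of exponential type
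and is bounded on the imaginary axis and in the strip $0<\gamma\le1$. By the
Phragm\'en--Lindel\"of theorem in each quadrant it is bounded in the half-plane.
Its modulus is then at most its boundary bound 1. Let $s\uparrow2(\pi R-a)$.
\end{proof}

The proof uses only the finite speed of propagation along the circle. It
therefore also allows inelastic channels that extend round the circle with
operators $-\Delta+\mu_j^2$.

Theorem~\ref{scale} fixes the positions of peaks. Suppose that
\begin{equation}\label{peak}
|\tilde t_R(p+i\gamma)|>|\tilde t_R(p\pm\delta+i\gamma)|+4E .
\end{equation}
For $R\le R'\le2R$, the functions $(R'/R)\tilde t_{R'}$ and $\tilde t_R$ differ
by at most $2E$. So $|\tilde t_{R'}(q+i\gamma)|$ has a local maximum in
$|q-p|<\delta$ for every such $R'$, while the momentum $n/R'$ of each storey
falls by half.

\head{Comparison with the $K\pi$ data}

The dispersive analysis of Pel\'aez and Rodas \cite{PR} places the $K^*(892)$
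pole at
\[
M=(890\pm2)-i(25.6\pm1.2)\ \mbox{MeV}.
\]
The resonance is elastic, so $S$ vanishes at the conjugate point of the
physical sheet, and $|t|=1/2$ there. With $m_K=496$~MeV and $m_\pi=139.57$~MeV,
Eq.~(\ref{kin}) gives
\[
k=(285.7+18.3\,i)\ \mbox{MeV},\qquad 1/\sqrt{p\gamma}=2.73\ \mbox{fm}.
\]
Rounding the constants upwards, Theorem~\ref{height} requires
\begin{equation}\label{Kstar}
\pi R\le2.14\,(a+2.56)\,e^{0.186a}\qquad\mbox{(lengths in fm)}.
\end{equation}
If the geometric hypothesis of that theorem fails, then $\pi R<a+5.46$ and
(\ref{Kstar}) holds anyway.

The right side of (\ref{Kstar}) is 9.2~fm at $a=1$~fm and 14.2~fm at $a=2$~fm.
The errors of the pole change the latter by about one per cent. The scale in
(\ref{tower}) has $\pi R=14.9$~fm. Hence \emph{no force of range up to 2~fm
produces the $K^*(892)$ at this scale}. For comparison, the longest strong
$K\pi$ force is two-pion exchange, with range $1/2m_\pi=0.71$~fm. For
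$a\le1$~fm we get $1/R>67$~MeV and $pR<4.3$, whereas \cite{A1} puts this meson
on the seventh storey.

Table~1 treats all the states assigned to the $K\pi$ tower in \cite{A1}, except
$K_2(1580)$, whose $J^P=2^-$ forbids a coupling to $K\pi$. Below its first row
we use the Breit--Wigner approximation $t(q)=x\gamma/(p-q-i\gamma)$, where $x$
is the $K\pi$ branching fraction and $\gamma=\Gamma/(2\,dM/dk)$. Conclusions
from those rows depend on this approximation and on central values. It gives
\[
|\tilde t(p\pm\delta+i\gamma)|=\frac{P}{\sqrt{1+\delta^2/4\gamma^2}},\qquad
P=\frac x2\,e^{-2\gamma a}.
\]
At $a=1$~fm the $K_0^*(1430)$ exceeds (\ref{b1}) by a factor 1.8. Condition
(\ref{peak}) holds with $\delta=2\gamma$ when $E<0.073P$, which is true in all
seven rows below the first. If a force produced one of these peaks, the peak
would stay within 112~MeV of its momentum as $R$ is doubled. Its assigned storey
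would move by more than 300~MeV.

\head{The storeys as cusps}

Theorem~\ref{scale} says little when $\gamma R$ is small, which is the case
needed to resolve single storeys and narrow peaks. We now treat that case. Use
units with $a=1$, and let $Q_R$ and $Q_\infty$ describe the same force.
Positivity is no longer assumed.

Let $u_1,u_2$ be free waves in $\mathbb R^4$, and let $v_2$ be the wave that
$Q_\infty$ scatters from $u_2$. The uncompactified scattering amplitude is
\[
A(u_1,u_2)=\oint_{|z|=\varrho}(v_2\,\partial_\varrho u_1-u_1\,\partial_\varrho v_2),
\]
which is independent of $\varrho>1$. Define two functions that do not depend
on $R$:
\[
\tau(k)=\frac{A(\Psi_0,\Psi_0)}{2\pi k},\qquad
\sigma(k)=\frac{e^{-i\pi/4}}{2(2\pi)^4\sqrt k}
\sum_\pm A(\Psi_0,e^{\pm iky})\,A(e^{\mp iky},\Psi_0).
\]

\begin{theorem}\label{cusp}
Fix $\ell$ and $0<p_1<p_2$. There are $C,\gamma_0>0$, independent of the force,
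with the following property. Let $p_1\le p\le p_2$, $0<\gamma\le\gamma_0$,
$\lambda=\log(1/\gamma)$ and $R\ge\lambda^4$. Then $|\tau|\le C\lambda^2$,
$|\sigma|\le C\lambda^6$, and
\begin{equation}\label{b3}
\Big|\,t_R(k)-\frac{\tau(k)}R-\frac{\sigma(k)}{R^{5/2}}\,
\Li_{3/2}\big(e^{2\pi ikR}\big)\Big|\le\frac{C\lambda^8}{R^{7/2}},
\end{equation}
where $\Li_{3/2}(\zeta)=\sum_{m\ge1}\zeta^m m^{-3/2}$.
\end{theorem}

The tower enters these terms only through $\Li_{3/2}$. This function is bounded
by $\zeta(3/2)$, and its only singularities on the real axis are square-root
cusps at $k=n/R$. These are threshold cusps in the sense of Wigner \cite{Wi},
located exactly at the masses (\ref{tower}).

The difficulty in the proof is that a force may have arbitrarily narrow
resonances, so that in general only $\|G\|\le1/\eta$ is known. We show that this
loss disappears at a distance of order $\lambda$ from the force. Estimates far
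from a trapping region are known at high frequency for fixed smooth scatterers
\cite{Bu}. We need one that is uniform over all forces.

Put $b=16\lambda/p_1$, $\Omega=\{b<|z|<b+1\}$ and $B'=\{|z|<b+2\}$. Take
$\gamma_0$ so small that $b$ is large, $\gamma b\le1$ and
$\omega:=\Re k^2\ge p_1^2/2$. Constants below depend only on $\ell,p_1,p_2$.

\begin{lemma}\label{shell}
If $v\in L^2(\mathbb R^4\setminus B)$ and $(\Delta+k^2)v=0$ outside $B$, then
$\|v\|^2_{H^1(\Omega)}\le C\gamma\|v\|^2$.
\end{lemma}

\begin{proof}
By the interior elliptic estimate it suffices to bound the $L^2$ norm on
$b-1<|z|<b+2$. By orthogonality we may treat one spherical harmonic at a time.
Its radial part is $\varrho^{-3/2}g(\varrho)$, where
\[
-g''+\nu\varrho^{-2}g=k^2g,\qquad\nu>0,\qquad g\in L^2(1,\infty).
\]

Suppose first that $\nu\le\omega b^2/8$. For $\varrho\ge b/2$ we have
$\nu/\varrho^2\le\omega/2$. The quantity
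$\mathcal E=|g'|^2+(\omega-\nu/\varrho^2)|g|^2$ satisfies there
\[
\mathcal E'=2\nu\varrho^{-3}|g|^2+2\Re(-i\eta\,\bar g'g)\ge-C\gamma\mathcal E .
\]
Hence $\mathcal E(\varrho)\le C\gamma\int_\varrho^\infty\mathcal E$. On this
half-line $|g''|\le C|g|$, so the inequality $\|g'\|^2\le2\|g\|\|g''\|$ bounds
the integral by $C\|g\|^2$. Thus $|g(\varrho)|^2\le C\gamma\|g\|^2$ for all
$\varrho\ge b/2$.

Suppose next that $\nu>\omega b^2/8$. For $1<\varrho\le b/4$ the function
$\mu=|g|^2$ satisfies
\begin{equation}\label{conv}
\mu''=2|g'|^2+2(\nu/\varrho^2-\omega)\mu\ge2|g'|^2+p_1^2\mu .
\end{equation}
Each of the intervals $(1,2)$ and $(b/4-1,b/4)$ contains a point where
$\mu\le\|g\|^2$. The maximum principle between these points gives
\[
\mu(\varrho)\le Ce^{-p_1b/8}\|g\|^2=C\gamma^2\|g\|^2
\qquad\mbox{for }|\varrho-b/8|\le1 .
\]
On the same interval the radial equation and (\ref{conv}) give
\[
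\eta\int_{b/4}^\infty|g|^2\le\eta\int_\varrho^\infty|g|^2
=\Im(\bar gg')(\varrho)\le C\mu''(\varrho).
\]
Integrate this against a fixed non-negative bump function centred at $b/8$, and
move the two derivatives onto the bump. We obtain
$\int_{b/4}^\infty|g|^2\le C\gamma\|g\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
Here $G$ and $G_0$ refer to $R=\infty$. Let $\varphi$ be a radial cutoff of
fixed profile that falls from 1 to 0 across $\Omega$. Let $\mathcal S$ be the
closed subspace of free solutions in $L^2(B')$.

\emph{One scattering.} For $u\in\mathcal S$ put $f=(-\Delta-k^2)(\varphi u)$.
It is supported in $\overline\Omega$, and $\|f\|\le C\|u\|$. The scattered wave
outside $B$ is $v=Gf-\varphi u$. Since $\eta\|Gf\|^2=\Im\langle f,Gf\rangle$,
Lemma~\ref{shell} gives
\[
\|v\|^2_{H^1(\Omega)}\le C\eta\big(\|Gf\|^2+\|u\|^2\big)
\le C\|u\|\big(\|v\|_{L^2(\Omega)}+\|u\|\big).
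\]
Thus $\|v\|_{H^1(\Omega)}\le C\|u\|$. Define
$Tu=(-\Delta-k^2)((1-\varphi)v)$. Then
\begin{equation}\label{T}
T:\mathcal S\to L^2(\Omega),\qquad\|T\|\le C .
\end{equation}
Moreover $v=G_0Tu$ for $|z|>b+1$, and $(u_1,Tu_2)=A(u_1,u_2)$ by Green's formula.

\emph{The images.} We now use the multiple-scattering construction for a
grating \cite{Tw}. Let $\Lambda=2\pi R$, and define $K:L^2(\Omega)\to\mathcal S$
by
\[
(Kg)(z)=\sum_{m\ne0}(G_0g)(z+m\Lambda e_y).
\]
At a large distance $d$ the kernel of $G_0$ is
\[
\frac{ik}{8\pi d}H^{(1)}_1(kd)=\frac{c\,e^{ikd}}{d^{3/2}}\big(1+O(1/d)\big),
\qquad c=\frac{e^{-i\pi/4}\sqrt k}{2(2\pi)^{3/2}} .
\]
For $z,z'\in B'$ the distance to the $m$-th image is
\[
d=|m|\Lambda+\operatorname{sgn}(m)(y-y')+O\big(b^2/(|m|\Lambda)\big).
\]
The sum over $m$ converges absolutely, uniformly in $\gamma$, and
\begin{equation}\label{K}
K(z,z')=\frac{c\,\Li_{3/2}(e^{ik\Lambda})}{\Lambda^{3/2}}
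\sum_\pm e^{\pm ik(y-y')}+O(b^2R^{-5/2}).
\end{equation}
The volume of $B'$ is $O(b^4)$. Hence $\|K\|\le Cb^4R^{-3/2}$, and the
remainder in (\ref{K}) has operator norm at most $Cb^6R^{-5/2}$. Since
$R\ge\lambda^4$, we have $\|KT\|\le C\lambda^{-2}\le1/2$ for small $\gamma_0$.

\emph{The solution on the circle.} Let $u=(1-KT)^{-1}\Psi_0$, let $v$ be its
scattered wave, and form $\Psi_0+\sum_mv(z+m\Lambda e_y)$. This function is
periodic, and the sum is square integrable on $X_R\setminus B$. Near $B$ it
equals $\Psi_0+KTu+v=u+v$. With the interior component of $Gf$, it therefore
solves the equation of the given force, and so it is the scattering solution
for $Q_R$. Average it over $y$ at $r>b+1$ and project on $Y$. The radial kernel
stated after (\ref{FW}) gives
\[
\Lambda k\,t_R=\big(\Psi_0,\,T(1-KT)^{-1}\Psi_0\big).
\]

In $L^2(B')$ we have $\|\Psi_0\|\le Cb$ and $\|e^{\pm iky}\|\le Cb^2$. With
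(\ref{T}), this proves the bounds on $\tau$ and $\sigma$. Expand the last
formula to first order in $KT$ and insert (\ref{K}). The displayed terms of
(\ref{b3}) result, and the error in $\Lambda k\,t_R$ is
$O(b^8R^{-5/2}+b^{10}R^{-3})=O(\lambda^8R^{-5/2})$.
\end{proof}

The powers $R^{-1}$ and $R^{-5/2}$ are attained. For $Q=-\Delta+\epsilon V$ at
fixed $k$ one has $A(u_1,u_2)=-\epsilon(u_1,Vu_2)+O(\epsilon^2)$. Take a bounded
$V\ge0$ concentrated near a point of $B$ where $\Psi_0\ne0$. Then $\tau$ and
$\sigma$ are both non-zero for small $\epsilon\neq0$. In particular, the power
of $R$ in Theorem~\ref{height} is optimal.

For every $0<\alpha<1/4$, Theorem~\ref{cusp} gives $Rt_R-\tau\to0$ as
$R\to\infty$, uniformly in the force and in
$\exp(-R^\alpha)\le\gamma\le\gamma_0$. Such a resolution is far finer than the
spacing $1/R$ of the storeys. Every peak that survives in $Rt_R$ is thus a peak
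of $\tau$, which does not involve $R$.

\head{The non-observability of KK modes}

It remains to examine the hypothesis of \cite{A2} that non-zero modes are never
emitted. On the circle, with any range $a<\pi R$, it rules out scattering
altogether.

\begin{proposition}
Suppose that every partial-wave amplitude for the transition from $\Psi_0$ to a
pair with $n\ne0$ vanishes on some interval above its threshold. Then
$t\equiv0$.
\end{proposition}

\begin{proof}
These amplitudes are the coefficients of the outgoing waves in $v$ at $r>a$.
They are analytic for $p,\gamma>0$ and are $O(1/\gamma)$ near such an interval.
They therefore have distributional boundary values, and if these vanish on an
interval the amplitudes vanish identically. So $\partial_yv=0$ for $r>a$. Since
$v$ is real analytic on the connected set $X_R\setminus B$, we have
$\partial_yv=0$ throughout that set. The slice $y=\pi R$ misses $B$. On it $v$
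is a square-integrable solution of $(\Delta+k^2)v=0$ in all of $\mathbb R^3$,
hence zero. Thus $v=0$ for $r>a$, and $t=0$.
\end{proof}

To summarize, with forces of finite range the masses (\ref{tower}) mark weak
threshold cusps, and the observed $K\pi$ resonances give no support to the scale
$1/R=41.481$~MeV. This conclusion uses hadronic data alone. It is independent of
the much stronger collider limits, which apply when Standard Model fields
propagate in the extra space.

The results have definite limits. They are theorems about the wave equation
stated above, and they neglect the exponential tails of the force beyond $a$. We
have not treated the thresholds of the three-body $K2\pi$ tower. The constant in
Theorem~\ref{cusp} is not explicit, so we make no numerical claim about a narrow
state on a low storey, such as the $\phi(1020)$. An experimental search for a
hadronic extra dimension should look for the emission of KK pairs and for cusps
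equally spaced in $k$.

\newpage
\noindent Table 1: The $K\pi$ tower and the bounds of Theorems~\ref{height} and
\ref{scale}, for $1/R=41.481$~MeV and $a=1$~fm. The quantities $M,\Gamma,p,\gamma$
are in MeV. The first row uses the pole of \cite{PR}. The other masses and
widths are from Tables 10 and 12--16 of \cite{A1}, and $x$ is the rounded
central value from \cite{PDG}. The column $P$ is the value of $|\tilde t|$ that
the resonance requires.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}\hline
State & $n$ & $M$ & $\Gamma$ & $x$ & $p$ & $\gamma$ & $P$ & Bound (\ref{b1}) & $E$\\ \hline
$K^*(892)$    & 7  & 890  & 51  & 1    & 286  & 18.3 & 0.42  & 0.25 & 0.075\\
$K_0^*(1430)$ & 15 & 1436 & 196 & 0.93 & 624  & 56   & 0.26  & 0.15 & 0.00037\\
$K_2^*(1430)$ & 15 & 1432 & 109 & 0.50 & 622  & 31   & 0.18  & 0.16 & 0.013\\
$K^*(1680)$   & 18 & 1677 & 205 & 0.39 & 758  & 56   & 0.11  & 0.14 & 0.00037\\
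$K_3^*(1780)$ & 19 & 1720 & 187 & 0.19 & 782  & 51   & 0.057 & 0.14 & 0.00074\\
$K_0^*(1950)$ & 22 & 1945 & 201 & 0.52 & 904  & 54   & 0.15  & 0.13 & 0.00048\\
$K_4^*(2045)$ & 23 & 2045 & 198 & 0.10 & 957  & 53   & 0.029 & 0.13 & 0.00056\\
$K_5^*(2380)$ & 27 & 2382 & 178 & 0.06 & 1135 & 47   & 0.019 & 0.13 & 0.0013\\ \hline
\end{tabular}
\end{center}

\end{document}
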